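\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathsf{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Lv}{L_{\rm v}}
\newcommand{\Lh}{L_{\rm h}}
\newcommand{\Dv}{D_{\rm v}}
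\newcommand{\Dh}{D_{\rm h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Delambre-Gauss formulas in hyperbolic $n$-space]
{Delambre-Gauss formulas and laws of cosines for right-angled hexagons in hyperbolic $n$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Delambre-Gauss formulas of Tan, Wong and Zhang from augmented right-angled hexagons in $\H^4$ to right-angled hexagons, with no augmentation, in hyperbolic space of any dimension. All six half side-lengths are quaternions, the sign in the formulas becomes a unit quaternion, and every solution comes from a hexagon. Laws of cosines and sines follow. We then describe all hexagons with three prescribed, generic, alternate complex side-lengths. In $\H^4$ they form a closed surface of genus three or a pair of tori, and in higher dimensions one or two closed $3$-balls; triangle inequalities decide which case occurs. The same surfaces parametrize the representations of a free group of rank two into $\Isom^+(\H^4)$ with three prescribed axes.
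\end{abstract}

\maketitle

\section{\bf Introduction}

Right-angled hexagons are the pieces from which pairs of pants, and hence Fenchel-Nielsen coordinates, are built. Their usefulness in $\H^2$ and $\H^3$ rests on the fact that a hexagon can be solved from three alternate sides. Indeed, the complex side-lengths $\sigma_1,\dots,\sigma_6$ of an oriented right-angled hexagon in $\H^3$ obey the Law of Cosines and the Law of Sines,
\begin{align}
\cosh\sigma_6&=\cosh\sigma_2\cosh\sigma_4+\sinh\sigma_2\sinh\sigma_4\cosh\sigma_3,\label{eq:cos3}\\
\sinh\sigma_1\sinh\sigma_2&=\sinh\sigma_4\sinh\sigma_5,\label{eq:sin3}
\end{align}
and their cyclic shifts; see Fenchel \cite[Chapter VI]{F}.

Tan, Wong and Zhang \cite{TWZ} showed that these laws come from four identities among half side-lengths, the Delambre-Gauss formulas. Their main theorem gives such formulas in $\H^4$ for \emph{augmented} hexagons, in which three alternate sides carry an additional plane. They point out that non-commutativity kept them from deriving laws of cosines and sines there. They also observe that a representation of the free group $F_2$ into $\Isom^+(\H^4)$ is not determined by its hexagon of axes, and leave the resulting fibre for later study.

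Since then, Delgove and Retailleau \cite{DR} have classified right-angled hexagons in $\H^5$ by three quaternion parameters, using a quaternionic distance between lines, and Dotti and Drewitz \cite{DD} have extended that parametrization to polygons in any dimension. Ma and Xie \cite{MX} carried the method of \cite{TWZ} over to the complex hyperbolic plane. Gongopadhyay, Kalane and Mukherjee \cite{GKM} gave local coordinates for representations of pairs of pants into $\Isom^+(\H^5)$. To our knowledge, Delambre-Gauss formulas have not been given beyond real dimension four, and the problem of solving a hexagon from alternate sides has not been settled in $\H^n$ for any $n\ge4$. This paper addresses both questions.

By a \emph{line} we mean an oriented complete geodesic. An \emph{oriented right-angled hexagon}, or simply a \emph{hexagon}, in $\H^n$ is a sextuple $(L_1,\dots,L_6)$ of lines, indexed modulo $6$, such that $L_k$ meets $L_{k+1}$ perpendicularly at a point $p_k$. The side $L_k$ has a \emph{complex length} $\lambda_k=l_k+i\theta_k$. Here $l_k\in\R$ is the signed distance from $p_{k-1}$ to $p_k$, and $\theta_k\in[0,\pi]$ is the angle between $L_{k-1}$ and $L_{k+1}$ after parallel transport along $L_k$.

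Unless all its vertices coincide, a hexagon in $\H^n$ lies in a copy of $\H^5$ (Lemma \ref{lem:five}). In \S\ref{s:half} we attach to a hexagon in $\H^5$ six \emph{half side-lengths} $\delta_k$ in the quaternions $\HH$. With $\exp$, $\cosh$ and $\sinh$ given by their usual power series, we write
$$c_k=\cosh\delta_k,\qquad s_k=\sinh\delta_k,\qquad \sigma_k=2\delta_k .$$
The quaternion $e^{\sigma_k}$ is similar to $e^{\lambda_k}$, that is, conjugate to it in $\HH^\times$.

\begin{theorem}[Delambre-Gauss formulas in all dimensions]\label{thm:DG}
Consider a hexagon in $\H^5$, or a hexagon in any $\H^n$ whose vertices do not all coincide.

{\rm(a)} For every choice of half side-lengths $\delta_1,\dots,\delta_6$ there is a unit quaternion $\varepsilon$ such that
\begin{align}
c_1c_2c_3+s_1c_2s_3&=\varepsilon\,(c_6c_5c_4+s_6c_5s_4),\label{eq:dg1}\\
s_1c_2c_3+c_1c_2s_3&=\varepsilon\,(s_6s_5s_4-c_6s_5c_4),\label{eq:dg2}\\
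s_1s_2s_3-c_1s_2c_3&=\varepsilon\,(s_6c_5c_4+c_6c_5s_4),\label{eq:dg3}\\
s_1s_2c_3-c_1s_2s_3&=\varepsilon\,(c_6s_5s_4-s_6s_5c_4).\label{eq:dg4}
\end{align}

{\rm(b)} If the hexagon lies in $\H^4$, the $\delta_k$ can be chosen in $\R+\R\bi+\R\bj$ with $\varepsilon\in\R+\R\bk$. If it lies in $\H^3$, they can be chosen in $\C$ with $\varepsilon=\pm1$.

{\rm(c)} Conversely, if $\delta_1,\dots,\delta_6,\varepsilon\in\HH$ satisfy \eqref{eq:dg1}--\eqref{eq:dg4}, then the $\delta_k$ are half side-lengths of a hexagon in $\H^5$, which is unique up to orientation-preserving isometry.
\end{theorem}

The main theorem of \cite{TWZ} is the case of $\H^4$ after a change of frames (Remark \ref{rem:TWZ}). Passing from a sign to a unit quaternion is unavoidable here, since every unit quaternion occurs as $\varepsilon$ (Example \ref{ex:area}).

\begin{corollary}[Laws of Cosines and Sines]\label{cor:laws}
Extend the half side-lengths to all $k\in\Z$ by $\delta_{k+6}=\varepsilon^{-1}\delta_k\varepsilon$. Then
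\begin{align}
e^{-\delta_1}(1+\cosh\sigma_0)e^{\delta_1}
&=2\,(c_2e^{\delta_3}c_4+s_2e^{-\delta_3}s_4)(c_4e^{-\delta_3}c_2+s_4e^{\delta_3}s_2),\label{eq:cos}\\
s_2e^{\sigma_1}c_2-c_2e^{-\sigma_1}s_2
&=e^{\delta_3}\,(c_4e^{\sigma_5}s_4-s_4e^{-\sigma_5}c_4)\,e^{-\delta_3}.\label{eq:sin}
\end{align}
These formulas and \eqref{eq:dg1}--\eqref{eq:dg4} remain true under any shift of the indices.
\end{corollary}

When the $\delta_k$ commute, \eqref{eq:cos} and \eqref{eq:sin} are exactly \eqref{eq:cos3} and \eqref{eq:sin3}. In general, \eqref{eq:cos} computes $|l_6|$ and $\theta_6$ from the three opposite sides.

We turn to alternate sides. Two lines are \emph{skew} if they are not coplanar, and a hexagon is \emph{skew} if $L_1,L_3,L_5$ are pairwise skew. Orienting the even sides so that $l_2,l_4,l_6>0$, this says that
$$\lambda:=(\lambda_2,\lambda_4,\lambda_6)\in P:=P_0^3,\qquad P_0=\{l+i\theta\mid l>0,\ 0<\theta<\pi\}.$$
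Introduce the real matrices
$$B(t)=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix},\quad
C_k=\begin{pmatrix}\cosh l_k&0\\0&\cos\theta_k\end{pmatrix},\quad
S_k=\begin{pmatrix}\sinh l_k&0\\0&\sin\theta_k\end{pmatrix}.$$
For $\lambda\in P$ and $\ell=(l_1,l_3,l_5)\in\R^3$, define the $2\times2$ matrix $K=K_\lambda(\ell)$ by
\begin{equation}\label{eq:K}
B(-l_3)\,C_4\,B(-l_5)=C_2\,B(l_1)\,C_6+S_2\,K\,S_6 ,
\end{equation}
and let $\|K\|$ be its Euclidean operator norm.

\begin{theorem}[Real form of the Law of Cosines]\label{thm:real}
A hexagon in $\H^n$ with given $\lambda\in P$ and $\ell\in\R^3$ exists if and only if
$$\|K\|\le1\qquad\text{and}\qquad 3+\rank(I-K^{T}K)\le n .$$
It is then unique up to isometry, it spans a subspace of dimension $3+\rank(I-K^TK)$, and $\cos\theta_1=K_{11}$.
\end{theorem}

In particular, the six complex lengths determine a skew hexagon in $\H^4$ up to a possibly orientation-reversing isometry; compare the discussion in \cite[\S1]{TWZ}.

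Let $T\subset P$ be the convex set on which $l_2,l_4,l_6$ satisfy the three triangle inequalities, $\theta_2,\theta_4,\theta_6$ satisfy the three triangle inequalities, and $\theta_2+\theta_4+\theta_6\le2\pi$. All seven inequalities are weak. The boundary $\partial T$ in $P$ consists of the points of $T$ where one of them is an equality.

\begin{theorem}[Hexagons with prescribed alternate sides]\label{thm:top}
Let $\lambda\in P\setminus\partial T$, and consider the hexagons with alternate complex side-lengths $\lambda$.

{\rm(a)} In $\H^3$ there are eight of them up to isometry.

{\rm(b)} In $\H^4$, up to orientation-preserving isometry, they form a closed orientable surface. It is connected of genus three if $\lambda\in T$, and is the disjoint union of two tori if $\lambda\notin T$.

{\rm(c)} In $\H^n$ with $n\ge5$, up to isometry, they form the set
$$R(\lambda)=\{\ell\in\R^3\mid \|K_\lambda(\ell)\|\le1\}.$$
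This set is homeomorphic to a closed $3$-ball if $\lambda\in T$, and to two disjoint closed $3$-balls if $\lambda\notin T$. Its boundary is $\{\|K\|=1\}$ and consists of the hexagons lying in a copy of $\H^4$.
\end{theorem}

Part (a) is included for comparison, as it can also be obtained from \eqref{eq:cos3}. We do not determine the topology for $\lambda\in\partial T$ or for hexagons that are not skew. Part (b) leads to a description of the fibre mentioned above.

\begin{theorem}[Representations with prescribed axes]\label{thm:rep}
Take a skew hexagon in $\H^4$ with data $\lambda\notin\partial T$ and $\ell$. Let $\mathcal F$ be the space of triples $(\phi_1,\phi_3,\phi_5)$ in $\Isom^+(\H^4)$ such that $\phi_1\phi_3\phi_5={\rm id}$ and $\phi_k$ preserves the oriented line $L_k$. Then $\mathcal F$ is homeomorphic to a closed orientable surface of genus three if $\lambda\in T$, and to two disjoint tori otherwise. The signed translation lengths of $\phi_1,\phi_3,\phi_5$ along $L_1,L_3,L_5$ map $\mathcal F$ onto $\partial R(\lambda)-\ell$, and this map is two-to-one except over eight points.
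\end{theorem}

The proof of Theorem \ref{thm:DG} follows the idea of \cite{TWZ}: carry a frame around the hexagon and write the closing condition as a matrix identity. The difficulty is that a perpendicular pair of lines does not determine a frame when $n\geq4$. Augmentation removes this ambiguity in $\H^4$. We instead move the frame along each side by the simplest screw motion available, and allow it to return rotated; the rotation is $\varepsilon$. For Theorem \ref{thm:top} we show that the topology can change only across $\partial T$, and compute one example on each side. This kind of wall-crossing argument is familiar from polygon spaces; see Kapovich and Millson \cite{KM}.

The paper is arranged as follows. In \S\ref{s:prelim} we collect facts about lines and quaternion matrices, and in \S\ref{s:half} we define half side-lengths. Theorem \ref{thm:DG} and Corollary \ref{cor:laws} are proved in \S\ref{s:DG}. Theorems \ref{thm:real}, \ref{thm:top} and \ref{thm:rep} are proved in \S\ref{s:real}, \S\ref{s:top} and \S\ref{s:rep}, which use only \S\ref{ss:hyp} from the earlier material. The appendix contains a lemma on $2\times2$ contractions.

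\section{\bf Lines in $\H^n$ and quaternion matrices}\label{s:prelim}

\subsection{The hyperboloid model}\label{ss:hyp}
Regard $\H^n$ as the upper sheet of $\langle p,p\rangle=-1$ in $\R^{n,1}$. Given a hexagon, let $E_k\subset\R^{n,1}$ be the Lorentzian plane spanned by $L_k$. Let $u_k$ and $v_k$ be the positive unit tangent vectors of $L_k$ at $p_{k-1}$ and at $p_k$, respectively. The vectors $v_{k-1}$ and $u_{k+1}$ are orthogonal to $E_k$, so they are parallel along $L_k$. Hence
\begin{equation}\label{eq:side}
\binom{p_k}{v_k}=B(l_k)\binom{p_{k-1}}{u_k},\qquad \cos\theta_k=\langle v_{k-1},u_{k+1}\rangle .
\end{equation}

\begin{lemma}\label{lem:five}
A hexagon whose vertices do not all coincide lies in a totally geodesic subspace of dimension at most $5$.
\end{lemma}

\begin{proof}
By \eqref{eq:side}, all six lines lie in the span of $p_0,u_1,\dots,u_6$. Iterating \eqref{eq:side} turns $p_6-p_0=0$ into a linear relation among these seven vectors, in which $u_k$ has coefficient $\sinh l_k\prod_{j>k}\cosh l_j$. Some $l_k$ is non-zero, so the span has dimension at most $6$.
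\end{proof}

Two skew lines have no common point or endpoint, so they have a unique common perpendicular. Its feet depend smoothly on the lines, because they form the non-degenerate minimum of the distance function. Thus skew hexagons correspond bijectively to triples of pairwise skew lines $L_1,L_3,L_5$.

\subsection{Isometries of $\H^5$}
We use the upper half-space model of $\H^5$, with boundary $\HH\cup\{\infty\}$. Let $\SL(2,\HH)$ be the group of quaternion matrices of Dieudonn\'e determinant $1$. It acts by $x\mapsto(ax+b)(cx+d)^{-1}$, and this action identifies $\SL(2,\HH)/\{\pm I\}$ with $\Isom^+(\H^5)$; see \cite{W}. We identify $h\in\HH$ with the matrix $hI$.

Let $\Lv$ be the line from $0$ to $\infty$, and $\Lh$ the line from $-1$ to $1$. The group $\SL(2,\HH)$ is transitive on ordered pairs of perpendicular lines. A matrix fixing $0$, $\infty$ and $1$ is scalar, so
\begin{equation}\label{eq:stab}
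\text{the stabilizer of $(\Lv,\Lh)$ in $\SL(2,\HH)$ is }\{h\in\HH\mid |h|=1\}.
\end{equation}
It acts on the boundary by $x\mapsto hxh^{-1}$, giving all rotations of $\operatorname{Im}\HH$.

\subsection{Screw motions}
Put
$$Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U=\frac{X+Z}{\sqrt2}.$$
These matrices commute with all quaternions, have square $I$, and satisfy $XZ=-ZX$ and $UZU=X$. The isometry $U$ exchanges $\Lv$ and $\Lh$. For $\delta\in\HH$ define
$$\Dv(\delta)=\cosh\delta+(\sinh\delta) Z=\diag(e^{\delta},e^{-\delta}),\qquad \Dh(\delta)=\cosh\delta+(\sinh\delta) X .$$
Then $\Dh(\delta)=U\Dv(\delta)U$, and both matrices are inverted by changing $\delta$ to $-\delta$.

\begin{lemma}\label{lem:screw}
Let $L$ be a line perpendicular to $\Lv$, and let $l+i\theta$ be the complex distance from $\Lh$ to $L$ along $\Lv$. There exists $\delta$ with $\Dv(\delta)\Lh=L$. The quaternion $e^{2\delta}$ is determined by $L$ and is similar to $e^{l+i\theta}$. If $0<\theta<\pi$, then $\Dv(\delta)$ is the translation by $l$ along $\Lv$, composed with the rotation by $\theta$ in the plane of the directions of $\Lh$ and $L$. The same statements hold with {\rm v} and {\rm h} exchanged.
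\end{lemma}

\begin{proof}
The line $L$ runs from $-q$ to $q$ for some $q\neq0$. Then $l=\log|q|$, and $\theta$ is the angle between $1$ and $q$. Since $\Dv(\delta)$ acts by $x\mapsto e^\delta xe^\delta$, the condition on $\delta$ is $e^{2\delta}=q$, which is solvable. Write $\delta=t+\varphi u$ with $t,\varphi\in\R$ and $u^2=-1$. The map is multiplication by $q$ on $\R+\R u$. On the orthogonal complement, whose elements anticommute with $u$, it is multiplication by $e^{2t}=|q|$. For the last statement, conjugate by $U$.
\end{proof}

\section{\bf Quaternion half side-lengths}\label{s:half}

Fix a hexagon in $\H^5$. Call $g\in\SL(2,\HH)$ a \emph{frame at the $k$-th vertex} if $g\Lv$ is the odd-indexed and $g\Lh$ the even-indexed member of $\{L_k,L_{k+1}\}$. Given quaternions $\delta_k$, we always write
\begin{equation}\label{eq:A}
A_k=\Dv(\delta_k)\quad(k\text{ odd}),\qquad A_k=\Dh(\delta_k)\quad(k\text{ even}).
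\end{equation}

\begin{definition}
The quaternions $\delta_1,\dots,\delta_6$ are \emph{half side-lengths} of the hexagon if there is a frame $g_0$ at the $0$-th vertex such that $g_k:=g_0A_1\cdots A_k$ is a frame at the $k$-th vertex for $k=1,\dots,6$.
\end{definition}

Half side-lengths exist for every $g_0$. Indeed, once $g_{k-1}$ is known, Lemma \ref{lem:screw} applied to $g_{k-1}^{-1}L_{k+1}$ supplies $\delta_k$, and shows that $e^{\sigma_k}$ is similar to $e^{\lambda_k}$.

\begin{remark}\label{rem:choice}
Replacing $g_0$ by $g_0h$ conjugates all the $\delta_k$ by $h^{-1}$. If $\theta_k\ne\pi$, then $e^{\sigma_k}$ has just two square roots, and the choice between them does not affect the later sides. So when no $\theta_k$ equals $\pi$, the six pairs $\pm e^{\delta_k}$ are determined by the hexagon up to one simultaneous conjugation. When $\theta_k=\pi$ there is a $2$-sphere of square roots, and any of them may be used.
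\end{remark}

\section{\bf Delambre-Gauss formulas and the Laws of Cosines and Sines}\label{s:DG}

We first put the four formulas in matrix form.

\begin{lemma}\label{lem:matrix}
For $\delta_1,\dots,\delta_6,\varepsilon\in\HH$, formulas \eqref{eq:dg1}--\eqref{eq:dg4} are equivalent to
\begin{equation}\label{eq:close}
A_1A_2A_3A_4A_5A_6=\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:close} says that $A_1A_2A_3=\varepsilon A_6^{-1}A_5^{-1}A_4^{-1}$. Using $XZ=-ZX$ we find
\begin{align*}
A_1A_2A_3&=(c_1+s_1Z)(c_2+s_2X)(c_3+s_3Z)\\
&=(c_1c_2c_3+s_1c_2s_3)+(s_1c_2c_3+c_1c_2s_3)Z\\
&\quad-(s_1s_2s_3-c_1s_2c_3)X+(s_1s_2c_3-c_1s_2s_3)ZX,\\
A_6^{-1}A_5^{-1}A_4^{-1}&=(c_6-s_6X)(c_5-s_5Z)(c_4-s_4X)\\
&=(c_6c_5c_4+s_6c_5s_4)+(s_6s_5s_4-c_6s_5c_4)Z\\
&\quad-(s_6c_5c_4+c_6c_5s_4)X+(c_6s_5s_4-s_6s_5c_4)ZX.
\end{align*}
The matrices $I,Z,X,ZX$ are linearly independent over $\HH$, so we may compare coefficients.
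\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DG}]
By Lemma \ref{lem:five} we may work in $\H^5$.

(a) Both $g_0$ and $g_6$ send $(\Lv,\Lh)$ to $(L_1,L_6)$. By \eqref{eq:stab}, $g_0^{-1}g_6=A_1\cdots A_6$ is a unit quaternion. Now apply Lemma \ref{lem:matrix}.

(b) Let $\Pi=\R+\R\bi+\R\bj$, and call the copy of $\H^4$ bounded by $\Pi\cup\{\infty\}$ standard. The stabilizer \eqref{eq:stab} is transitive on planes in $\operatorname{Im}\HH$. Hence we may choose $g_0$ to send the standard $\H^4$ to the one containing the hexagon.

Let $*$ be the anti-automorphism of $\HH$ fixing $\Pi$ and negating $\bk$. Recall from \cite[\S\S2--3]{TWZ} that the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $ad^*-bc^*=1$ and $ab^*,cd^*\in\Pi$, called Vahlen matrices, form a group preserving the standard $\H^4$. For $\delta\in\Pi$, both $\Dv(\delta)$ and $\Dh(\delta)$ are Vahlen matrices. Every non-zero element of $\Pi$ has a logarithm in $\Pi$, so by induction all $\delta_k$ can be chosen in $\Pi$. Then $\varepsilon I$ is a Vahlen matrix. Thus $\varepsilon^*=\varepsilon^{-1}=\bar\varepsilon$, which means that $\varepsilon\in\R+\R\bk$.

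For $\H^3$, the same induction with $\C$ in place of $\Pi$ gives $A_k\in\SL(2,\C)$, whence $\varepsilon^2=1$.

(c) Lemma \ref{lem:matrix} gives \eqref{eq:close}, and taking determinants gives $|\varepsilon|=1$. Put $g_k=A_1\cdots A_k$ and $g_0=I$. For $1\le k\le6$ define
$$L_k=g_{k-1}\Lv=g_k\Lv\quad(k\text{ odd}),\qquad L_k=g_{k-1}\Lh=g_k\Lh\quad(k\text{ even}).$$
For $k\le5$, the lines $L_k$ and $L_{k+1}$ are the images of $\Lv$ and $\Lh$ under $g_k$, in some order, so they are perpendicular. So are $L_6=\varepsilon\Lh=\Lh$ and $L_1=\Lv$. This is a hexagon with half side-lengths $\delta_k$. Any other, with initial frame $g_0'$, is its image under $g_0'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:laws}]
Since $A_{k+6}=\varepsilon^{-1}A_k\varepsilon$, induction gives $A_{k+1}\cdots A_{k+6}=\varepsilon$ for all $k\in\Z$. Conjugation by $U$ exchanges $\Dv$ and $\Dh$ and fixes $\varepsilon$. So every shift of the sequence $(\delta_k)$ again satisfies \eqref{eq:close}, and it suffices to prove \eqref{eq:cos} and \eqref{eq:sin} as written.

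Let $M=A_2A_3A_4=A_1^{-1}\varepsilon A_6^{-1}A_5^{-1}$. The two expressions for $M$ give
\begin{align*}
M_{11}&=c_2e^{\delta_3}c_4+s_2e^{-\delta_3}s_4=e^{-\delta_1}\varepsilon c_6e^{-\delta_5},\\
(M^{-1})_{11}&=c_4e^{-\delta_3}c_2+s_4e^{\delta_3}s_2=e^{\delta_5}c_6\varepsilon^{-1}e^{\delta_1}.
\end{align*}
Multiplying, and using $2\varepsilon c_6^2\varepsilon^{-1}=1+\cosh\sigma_0$, we obtain \eqref{eq:cos}.

Next, $A_2^{-1}A_1^{-1}\varepsilon=A_3A_4A_5A_6$, and $X$ commutes with $\varepsilon$ and $A_6$. Conjugating $X$ by both sides gives
$$A_2^{-1}\begin{pmatrix}0&e^{-\sigma_1}\\e^{\sigma_1}&0\end{pmatrix}A_2
=A_3A_4\begin{pmatrix}0&e^{\sigma_5}\\e^{-\sigma_5}&0\end{pmatrix}A_4^{-1}A_3^{-1}.$$
The $(1,1)$-entry of this identity is \eqref{eq:sin} multiplied by $-1$.
\end{proof}

\begin{remark}[Augmented hexagons]\label{rem:TWZ}
An augmentation of a hexagon in $\H^4$ singles out a Vahlen frame $g_k'$ at each vertex, up to sign. The matrices used in \cite[\S6]{TWZ} are the transition matrices $A_k'=(g'_{k-1})^{-1}g_k'$. By \eqref{eq:stab}, $g_k'=g_kh_k$ for unit quaternions $h_k$, and $g_6'=\pm g_0'$ gives $\varepsilon h_6=\pm h_0$. So $A_k'=h_{k-1}^{-1}A_kh_k$, and \eqref{eq:close} becomes $A_1'\cdots A_6'=\pm I$. Written out, this is \cite[Theorem 1.1]{TWZ}.

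The proof of Corollary \ref{cor:laws} also applies to the $A_k'$, which for odd $k$ have the form $\diag(e^{\delta_k},e^{-\delta_k^*})$. In the half side-lengths of \cite{TWZ} it gives
$$e^{-\delta_1}c_6^2\,e^{\delta_1}=(c_2e^{\delta_3}c_4+s_2e^{-\delta_3^*}s_4)(c_4e^{-\delta_3}c_2+s_4e^{\delta_3^*}s_2).$$
It also gives \eqref{eq:sin}, with $e^{\pm\sigma_1}$ read as $(e^{\delta_1^*}e^{\delta_1})^{\pm1}$ and $e^{\pm\sigma_5}$ as $(e^{\delta_5}e^{\delta_5^*})^{\pm1}$.
\end{remark}

\begin{example}\label{ex:area}
Take a triangle in $\H^2\subset\H^5$, and let $N\cong\R^3$ be the orthogonal complement of $\H^2$ in $\R^{5,1}$. Let $n_1,n_3,n_5\in N$ be the vertices of a spherical triangle of area $\Delta\in(0,2\pi)$. Form the hexagon whose even sides are the sides of the hyperbolic triangle and whose odd sides pass through its vertices in the directions $n_1,n_3,n_5$.

The isometry $g_0\varepsilon g_0^{-1}=g_6g_0^{-1}$ is the product of the six screw motions $g_kg_{k-1}^{-1}$. By Lemma \ref{lem:screw}, each preserves $\H^2$ with its orientation. The odd ones act trivially on $N$, and the even ones act on $N$ by parallel transport along the sides of the spherical triangle. The product preserves $L_1$ and $L_6$, so it is trivial on $\H^2$, and it rotates $N$ by the angle $\Delta$. Hence $\varepsilon$ is similar to $\pm e^{\bi\Delta/2}$. Together with Remark \ref{rem:choice} and Theorem \ref{thm:DG}(b), this shows that $\varepsilon$ takes all unit values.
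\end{example}

\section{\bf The real form of the Law of Cosines}\label{s:real}

For columns $\alpha,\beta$ of two vectors each, write $\Gamma(\alpha,\beta)$ for the matrix $(\langle\alpha_i,\beta_j\rangle)$. Let $\eta=\diag(-1,1)$, and note that $\eta B(-t)=B(t)\eta$.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose the hexagon is given. By \eqref{eq:side}, there are unique vectors $w,w'$ such that
\begin{equation}\label{eq:frames}
\binom{p_2}{u_3}=C_2\binom{p_1}{v_1}+S_2\binom{u_2}{w},\qquad
\binom{p_5}{v_5}=C_6\binom{p_0}{u_1}+S_6\,\eta\binom{v_6}{w'},
\end{equation}
and $(u_2,w)$ and $(v_6,w')$ are orthonormal pairs in the Euclidean space $E_1^\perp\cong\R^{n-1}$. Put $K'=\Gamma\bigl(\binom{u_2}{w},\binom{v_6}{w'}\bigr)$, so that $K'_{11}=\cos\theta_1$. We have
$$\Gamma\Bigl(\tbinom{p_1}{v_1},\tbinom{p_0}{u_1}\Bigr)=B(l_1)\eta,\qquad
\binom{p_3}{v_3}=B(l_3)\binom{p_2}{u_3},\qquad \binom{p_4}{u_5}=B(-l_5)\binom{p_5}{v_5}.$$
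Combined with \eqref{eq:frames}, these give
\begin{equation}\label{eq:gram}
\Gamma\Bigl(\tbinom{p_3}{v_3},\tbinom{p_4}{u_5}\Bigr)=B(l_3)\bigl(C_2B(l_1)C_6+S_2K'S_6\bigr)B(l_5)\,\eta .
\end{equation}
The left side equals $C_4\eta$, because $L_4$ is perpendicular to $L_3$ and $L_5$ and has complex length $\lambda_4$. Therefore $K'=K$.

The Gram matrix of $u_2,w,v_6,w'$ is thus $\left(\begin{smallmatrix}I&K\\K^T&I\end{smallmatrix}\right)$. This matrix is positive semi-definite exactly when $\|K\|\le1$, and its rank is $2+\rank(I-K^TK)$. The hexagon spans $E_1\oplus\spn(u_2,w,v_6,w')$, which proves necessity and the dimension formula. The Gram matrix determines the four vectors up to an isometry of $E_1^\perp$, so \eqref{eq:frames} gives uniqueness.

Conversely, suppose the two conditions hold. Choose a line $L_1$ with points $p_0,p_1$ at signed distance $l_1$, and choose vectors $u_2,w,v_6,w'\in E_1^\perp$ with the above Gram matrix. Then \eqref{eq:frames} defines lines $L_3$ and $L_5$, joined to $L_1$ by perpendiculars $L_2$ and $L_6$ of complex lengths $\lambda_2$ and $\lambda_6$. Define $p_3,v_3,p_4,u_5$ as above. By \eqref{eq:K}, the right side of \eqref{eq:gram} is $C_4\eta$. So $p_3$ and $p_4$ are at distance $l_4>0$, both are orthogonal to $v_3$ and $u_5$, and $\langle v_3,u_5\rangle=\cos\theta_4$. The line from $p_3$ to $p_4$ completes the hexagon.
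\end{proof}

\section{\bf Hexagons with prescribed alternate sides}\label{s:top}

\subsection{The map $\Phi$}
Let $n\ge3$, and fix the Lorentz-orthonormal vectors $p_1,v_1,u_2,w$. This fixes $L_1$, and each $\lambda_2\in P_0$ determines $L_3$ by \eqref{eq:frames}. Let $Y_n$ be the set of pairs $(\lambda_2,L_5)$ with $L_5$ skew to both $L_1$ and $L_3$. It is a smooth manifold of dimension $2n$, and we view its points as hexagons. Define
$$\Phi:Y_n\to P,\quad \Phi(\lambda_2,L_5)=(\lambda_2,\lambda_4,\lambda_6),\qquad \Sigma_n(\lambda)=\Phi^{-1}(\lambda).$$
The map $\Phi$ is smooth and is invariant under the group ${\rm O}(n-3)$ fixing the four vectors. The hexagons with data $\lambda$, up to isometry, form the space $\Sigma_n(\lambda)/{\rm O}(n-3)$. In $\H^4$, any two such quadruples of vectors differ by exactly one orientation-preserving isometry. So the space in Theorem \ref{thm:top}(b) is $\Sigma_4(\lambda)$ itself.

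\begin{lemma}\label{lem:proper}
The map $\Phi$ is proper.
\end{lemma}

\begin{proof}
By \eqref{eq:frames}, the point $p_2\cosh t+u_3\sinh t$ of $L_3$ has $E_1$-component
$$p_1\cosh t\cosh l_2+v_1\sinh t\cos\theta_2 .$$
So the nearest-point projection to $L_1$ sends $L_3$ within distance $\artanh(1/\cosh l_2)$ of $p_1$. Likewise it sends $L_5$ within distance $\artanh(1/\cosh l_6)$ of $p_0$. This projection does not increase distances, and applying it to $p_3$ and $p_4$ gives
$$|l_1|\le l_4+\artanh(1/\cosh l_2)+\artanh(1/\cosh l_6).$$
Similar bounds hold for $l_3$ and $l_5$. Hence, for $\lambda$ in a compact subset of $P$, all vertices stay in a compact subset of $\H^n$. A sequence of such hexagons subconverges to a hexagon with $\lambda\in P$, which is a point of $Y_n$.
\end{proof}

\begin{lemma}\label{lem:sub}
Every critical value of $\Phi$ lies in $\partial T$.
\end{lemma}

\begin{proof}
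At a critical point, the differentials of $\cosh l_4,\cos\theta_4,\cosh l_6,\cos\theta_6$ with respect to $L_5$ are linearly dependent. Move $L_5$ by $\exp(t\xi)$ with $\xi\in\mathfrak{so}(n,1)$. Sliding the feet of a common perpendicular along their lines contributes nothing to first order, since $\langle p_3,u_5\rangle=\langle v_3,p_4\rangle=0$ and similarly for $L_6$. The four derivatives are therefore
$$-\langle p_3,\xi p_4\rangle,\qquad\langle v_3,\xi u_5\rangle,\qquad-\langle p_0,\xi p_5\rangle,\qquad\langle u_1,\xi v_5\rangle .$$
The pairing $(a\wedge b,\xi)\mapsto\langle a,\xi b\rangle$ is non-degenerate. So there is a relation
$$\mu\,p_3\wedge p_4+\nu\,v_3\wedge u_5=\mu'\,p_0\wedge p_5+\nu'\,u_1\wedge v_5=:\omega$$
with coefficients not all zero. The vectors $p_3,p_4$ span the Lorentzian plane $E_4$, and $v_3,u_5$ span a Euclidean plane orthogonal to it. Regarded as an element of $\mathfrak{so}(n,1)$, $\omega$ therefore has non-zero real eigenvalues exactly when $\mu\ne0$, and the corresponding eigenvectors then span $E_4$. The same is true of $\mu'$ and $E_6$.

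\emph{Case 1: $\mu\ne0$.} Then $E_4=E_6$. The geodesic in this plane is perpendicular to $L_1$, $L_3$ and $L_5$, so it also underlies $L_2$. Hence $l_1=l_3=l_5=0$ and the vertices are collinear, so $l_2,l_4,l_6$ satisfy a triangle equality. The angles $\theta_2,\theta_4,\theta_6$ are the mutual angles of the unit vectors $u_1,u_3,u_5$ in the Euclidean space $E_4^\perp$. They are thus the sides of a possibly degenerate spherical triangle, and $\lambda\in\partial T$.

\emph{Case 2: $\mu=\mu'=0$.} Then $\nu,\nu'\neq0$, and $Q:=\spn(v_3,u_5)=\spn(u_1,v_5)$ is a Euclidean plane orthogonal to $p_3$ and to $p_0$. In particular $u_1$ and $v_3$ are orthogonal to both of these points. The geodesic $p_0p_3$ is then the common perpendicular of $L_1$ and $L_3$, which gives $l_1=l_3=0$. Moreover $u_5$ and $v_5$ lie in $Q\cap E_5$, which has dimension at most one, so $l_5=0$. Thus $l_2,l_4,l_6$ are the sides of a possibly degenerate hyperbolic triangle, and the $\theta$'s are the mutual angles of three unit vectors in the plane $Q$. Either one of these angles is the sum of the other two, or their total is $2\pi$. Again $\lambda\in\partial T$.
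\end{proof}

\subsection{Two examples}
Take $\lambda^b\in P$ with
$$\theta_2=\theta_4=\theta_6=\frac\pi2,\qquad l_2=l_6=\arsinh1,\qquad l_4=\arcosh b .$$
Since $\cosh(l_2+l_6)=3$, the point $\lambda^{5/2}$ is interior to $T$, while $\lambda^4\notin T$.

\begin{lemma}\label{lem:ex}
The set $R(\lambda^{5/2})$ is a closed $3$-ball, and $R(\lambda^4)$ is the disjoint union of two closed $3$-balls. In both cases the boundary is $\{\|K\|=1\}$, and $K$ is orthogonal at exactly eight points. For $b=4$, each ball contains four of them.
\end{lemma}

\begin{proof}
Write $\ell=(x,y,z)$. Here $S_2=S_6=I$, and \eqref{eq:K} gives
$$K=\begin{pmatrix}t&\beta\\ \gamma&d\end{pmatrix}
=\begin{pmatrix}b\cosh y\cosh z-2\cosh x&-b\cosh y\sinh z\\-b\sinh y\cosh z&b\sinh y\sinh z\end{pmatrix}.$$
If $\|K\|\le1$, then $(y,z)$ lies in the set $\Omega$ where
\begin{equation}\label{eq:Omega}
\begin{aligned}
\beta^2+d^2&=b^2\sinh^2z\,(1+2\sinh^2y)\le1,\\
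\gamma^2+d^2&=b^2\sinh^2y\,(1+2\sinh^2z)\le1 .
\end{aligned}
\end{equation}
The larger of these two functions increases strictly from $0$ to $\infty$ along each ray from the origin. So $\Omega$ is a closed star-shaped disc, whose boundary is the set where one of the inequalities is an equality. On $\Omega$ we have $|d|<1$, because $|d|=1$ would force $\beta=0$, hence $z=0$ and $d=0$.

By Lemma \ref{lem:contr}, with $m$ and $r$ as defined there,
$$R(\lambda^b)=\{(x,y,z)\mid (y,z)\in\Omega,\ f_-\le\cosh x\le f_+\},\qquad f_\pm=\tfrac12(b\cosh y\cosh z-m\pm r),$$
and $\|K\|=1$ exactly where $\cosh x=f_+$ or $\cosh x=f_-$. The function $r$ is positive in the interior of $\Omega$ and vanishes on $\partial\Omega$. Since $d\beta\gamma\ge0$, we have $m\le0$, and so $f_+\ge b/2>1$. Along each ray in $\Omega$, the quantities $|\beta|,|\gamma|,|d|$ are non-decreasing, so $m$ and $r$ are non-increasing. Hence $f_-$ increases strictly along each ray, starting from the value $(b-1)/2$.

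The half $R_+=R(\lambda^b)\cap\{x\ge0\}$ is the region over $\Omega$ between the graphs of $\arcosh\max(1,f_-)$ and $\arcosh f_+$. These continuous functions agree on $\partial\Omega$, and the first is strictly smaller in the interior. So $R_+$ is a closed $3$-ball bounded by the two graphs. The set $R(\lambda^b)$ is the union of $R_+$ and its mirror image in the plane $x=0$.

If $b=4$, then $f_-\ge3/2$, so the two halves are disjoint and their boundaries make up $\{\|K\|=1\}$. If $b=5/2$, then $f_-=3/4$ at the origin and $f_-=f_+>1$ on $\partial\Omega$. So $\Omega_0=\{f_-\le1\}$ is a closed star-shaped disc in the interior of $\Omega$. The two halves meet exactly in the boundary disc $\{0\}\times\Omega_0$, and their union is a $3$-ball. Its boundary consists of the four graphs with the interior of that disc removed, which again is $\{\|K\|=1\}$.

Finally, by Lemma \ref{lem:contr}, $K$ is orthogonal at a point of $R(\lambda^b)$ exactly when both inequalities in \eqref{eq:Omega} are equalities. This means that $\sinh^2y=\sinh^2z$ is the unique positive root of $b^2s(1+2s)=1$. We get four points of $\partial\Omega$, and over each of them there is one point in each half.
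\end{proof}

\subsection{The topology of the fibres}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The interior of $T$ is convex. The set $T$ is a product of proper subsets of $(0,\infty)^3$ and $(0,\pi)^3$, so $P\setminus T$ is path-connected. By Lemmas \ref{lem:proper} and \ref{lem:sub}, $\Phi$ is a proper submersion over each of these two open sets. Choose an ${\rm O}(n-3)$-invariant metric on $Y_n$ and lift paths orthogonally to the fibres, as in the proof of Ehresmann's theorem. This shows that $\Sigma_n(\lambda)$ is equivariantly diffeomorphic to $\Sigma_n(\lambda^{5/2})$ if $\lambda\in T$, and to $\Sigma_n(\lambda^4)$ otherwise.

By Theorem \ref{thm:real} and compactness, $\ell$ induces a homeomorphism
\begin{equation}\label{eq:quot}
\Sigma_n(\lambda)/{\rm O}(n-3)\ \cong\ \{\ell\in R(\lambda)\mid \rank(I-K^TK)\le n-3\},
\end{equation}
and the stabilizer of a hexagon is a copy of ${\rm O}(n-3-\rank(I-K^TK))$.

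(a) For $n=3$, the right side of \eqref{eq:quot} is the set where $K$ is orthogonal. In both examples it has eight points.

(c) For $n\ge5$, the right side of \eqref{eq:quot} is $R(\lambda)$, so we may take $n=5$. The subset $\{\|K\|=1\}$ corresponds to the points with non-trivial stabilizer, which are the hexagons lying in a copy of $\H^4$. Equivariant diffeomorphisms preserve this subset, so Lemma \ref{lem:ex} gives the result.

(b) It suffices to treat the two examples. The closed surface $\Sigma_4(\lambda^b)$ carries the smooth involution generating ${\rm O}(1)$. By \eqref{eq:quot} and Lemma \ref{lem:ex}, the involution has eight fixed points, and the quotient is one $2$-sphere for $b=5/2$ and two $2$-spheres for $b=4$. Near an isolated fixed point, a smooth involution of a surface is conjugate to $-{\rm id}$. Hence the quotient map is a double cover branched at the eight points. Each sphere contains a branch point, so its preimage is a connected orientable surface. For $b=5/2$ this surface has Euler characteristic $4-8=-4$, hence genus three. For $b=4$, each of the two components has Euler characteristic $4-4=0$ and is a torus.
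\end{proof}

\section{\bf Representations of $F_2$ with prescribed axes}\label{s:rep}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Regard $\Sigma_4(\lambda)$ as the space of lines $L'$ at complex distance $\lambda_4$ from $L_3$ and $\lambda_6$ from $L_1$. For $(\phi_1,\phi_3,\phi_5)\in\mathcal F$, put
$$L'=\phi_3L_5=\phi_1^{-1}L_5 .$$
Since $\phi_3$ preserves $L_3$ and $\phi_1$ preserves $L_1$, we have $L'\in\Sigma_4(\lambda)$.

Conversely, let $L'\in\Sigma_4(\lambda)$. An ordered pair of skew lines determines four orthonormal vectors continuously, as $(L_1,L_3)$ determines $p_1,v_1,u_2,w$. The pair can be recovered from these vectors and its complex distance. So there are unique $\phi_1,\phi_3\in\Isom^+(\H^4)$, depending continuously on $L'$, with
$$\phi_1(L_1,L')=(L_1,L_5),\qquad \phi_3(L_3,L_5)=(L_3,L').$$
Then $\phi_5=(\phi_1\phi_3)^{-1}$ preserves $L_5$. Thus $\mathcal F$ is homeomorphic to $\Sigma_4(\lambda)$, and Theorem \ref{thm:top}(b) applies.

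Use primes for the hexagon determined by $L_1,L_3,L'$. Then $p_1'=p_1$ and $p_2'=p_2$. Isometries preserve common perpendiculars, so
$$\phi_1p_0'=p_0,\qquad\phi_1p_5'=p_5,\qquad\phi_3p_3=p_3',\qquad\phi_3p_4=p_4' .$$
The first and third equalities show that $\phi_1$ and $\phi_3$ translate by $l_1'-l_1$ and $l_3'-l_3$. The other two show that $\phi_1\phi_3$ sends $p_4$ to the point of $L_5$ at signed distance $-l_5'$ from $p_5$. So $\phi_5$ translates by $l_5'-l_5$. The triple of translation lengths is therefore $\ell'-\ell$. By \eqref{eq:quot} and Theorem \ref{thm:top}, the map $L'\mapsto\ell'$ is onto $\partial R(\lambda)$ and is two-to-one away from eight points.
\end{proof}

\begin{remark}
Let $F_2=\langle x,y\rangle$, and consider the representations into $\Isom^+(\H^4)$ for which $x$, $y$ and $(xy)^{-1}$ act loxodromically with pairwise skew axes. Orient the axes in the direction of translation, and send each conjugacy class to its hexagon, taken up to orientation-preserving isometry. Only the identity of $\Isom^+(\H^4)$ preserves two skew oriented lines. So the fibre of this map is precisely the open subset of $\mathcal F$ on which the three translation lengths are positive.
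\end{remark}

\section{\bf Appendix: Contractions of the Euclidean plane}

The following lemma is the scalar case of the completion theorem of Davis, Kahan and Weinberger \cite{DKW}. We include a proof, together with the equality cases used above.

\begin{lemma}\label{lem:contr}
Let $K=\left(\begin{smallmatrix}t&\beta\\ \gamma&d\end{smallmatrix}\right)$ be a real matrix with $|d|<1$, $\beta^2+d^2\le1$ and $\gamma^2+d^2\le1$. Put
$$m=-\frac{d\beta\gamma}{1-d^2},\qquad r=\sqrt{\Bigl(1-\frac{\beta^2}{1-d^2}\Bigr)\Bigl(1-\frac{\gamma^2}{1-d^2}\Bigr)} .$$
Then $\|K\|\le1$ if and only if $|t-m|\le r$. In that case, $\|K\|=1$ if and only if $|t-m|=r$, and $K$ is orthogonal if and only if $\beta^2+d^2=\gamma^2+d^2=1$.
\end{lemma}

\begin{proof}
Completing the square in $t$ gives
$$\det(I-K^TK)=1-t^2-\beta^2-\gamma^2-d^2+(td-\beta\gamma)^2=(1-d^2)\bigl(r^2-(t-m)^2\bigr).$$
So $\|K\|\le1$ implies $|t-m|\le r$, with equality exactly when $\|K\|=1$.

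Conversely, assume $|t-m|\le r$. If $\beta^2+d^2<1$, then $I-K^TK$ has a positive diagonal entry and non-negative determinant, so $\|K\|\le1$. If $\beta^2+d^2=1$, then $t=m$. Multiplying the first row by $s\in(0,1)$ puts us in the previous case, and we let $s\to1$.

Finally, suppose that $\|K\|\le1$ and that the second row and second column are unit vectors. Then $(0,1)^T$ and $(\gamma,d)^T$ both lie in the kernel of $I-K^TK$. They are independent, since $\gamma^2=1-d^2>0$, so $K$ is orthogonal. The converse is clear.
\end{proof}

\end{document}
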